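\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{cor}[thm]{COROLLARY}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Sharp constants and critical weights in power weight\\ discrete Hardy and Rellich inequalities of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}:
We study one-dimensional discrete Hardy inequalities for central differences with power weights. For the weight $(n-1/2)^{2k}$ we find a critical Hardy weight in closed form which enlarges every remainder term in an inequality of Gupta. We extend the resulting inequality to differences of any order, and so obtain the sharp constants in Gupta's weighted Rellich and higher order inequalities. More generally, for every order, every $p>1$ and every real power, we prove the discrete inequality with the sharp constant of the continuum. Whenever this constant is positive, we improve the inequality on the half-line to one with an explicit critical weight.

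\medskip
\noindent 2020 \textit{Mathematics Subject Classification}: Primary: 39B62; Secondary: 26D15, 39A12.

\section{Introduction}\label{sec1}

Let $p>1$, $\alpha\in\R$ and $\ell\in\N=\{1,2,\dots\}$. Iteration of the weighted \textbf{Hardy inequality} \cite[Theorem 330]{HLP} gives
\begin{equation}\label{cont}
\int_0^\infty |u^{(\ell)}(x)|^p x^\alpha\,dx\ \geq\ \prod_{j=1}^{\ell}\Big|\frac{\alpha+1}{p}-j\Big|^p\int_0^\infty |u(x)|^p x^{\alpha-\ell p}\,dx
\end{equation}
for $u\in C_0^\infty(0,\infty)$, and the constant is sharp. When $p=2$ and $\alpha=0$, this is the \textbf{Rellich inequality} for $\ell=2$ and Birman's inequality for general $\ell$.

Our aim is to prove \eqref{cont} on the integers with the same constant, and to find how much can be added to its right-hand side. We call a weight on the right-hand side of an inequality \textbf{critical} if the inequality becomes false when the weight is increased at any one point. The basic example is due to Keller, Pinchover and Pogorzelski \cite{KPP1,KPP2}. Write $Du(n):=u(n)-u(n-1)$, and let $C_c(\Z)$ be the space of finitely supported functions. For $u\in C_c(\Z)$ with $u(0)=0$, they proved that $\sum_{n\geq1}|Du(n)|^2\geq\sum_{n\geq1}w(n)|u(n)|^2$ with the critical weight
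\begin{equation}\label{kpp}
w(n):=2-\sqrt{1+\tfrac1n}-\sqrt{1-\tfrac1n}=\sum_{j=1}^\infty \frac{a_j}{n^{2j}},\qquad a_j:=-2\binom{1/2}{2j}>0 .
\end{equation}
Here $a_1=1/4$, $a_2=5/64$ and $a_3=21/512$.

We start from two results of Gupta \cite{G}. The first \cite[Theorem 2.1]{G} is that, for $k\in\N$ and $u\in C_c(\Z)$ with $u(0)=0$,
\begin{equation}\label{gupta1}
\sum_{n\in\Z}|Du(n)|^2\Big(n-\frac12\Big)^{2k}\geq\sum_{i=1}^{k+1}\gamma_i^k\sum_{n\neq0}|u(n)|^2n^{2k-2i},
\end{equation}
where
\begin{equation}\label{gamma}
4^i\gamma_i^k:=2\binom{2k}{2i}-2\binom ki+\binom k{i-1}\geq 0 .
\end{equation}
The leading constant $\gamma_1^k=(k-1/2)^2$ is sharp. Sharp leading constants in first order inequalities are by now well understood. See \cite{C,G0}, \cite{HY} (weights $n^\alpha$ with $\alpha\geq0$, $p=2$), \cite{B} (the same for $p>1$), \cite{HY,SW2} (shifted weights with $\alpha<0$) and \cite{LZJ} (weights $(n-1/2)^\alpha$ with $0<\alpha<1$). Critical weights are known for some powers, for instance for $(n-1)^\alpha$ with $1<\alpha\leq2$ \cite{DMP}, and \cite{KPP2} gives a general construction. Such a construction does not by itself yield a weight lying above a prescribed one. We find a critical weight which lies above the one in \eqref{gupta1} and increases each of its remainder coefficients.

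The second result \cite[Theorem 2.6]{G} concerns the \textbf{Laplacian} $\Delta u(n):=2u(n)-u(n-1)-u(n+1)$. For $k\geq2$ and $u(0)=0$,
\begin{equation}\label{gupta2}
\sum_{n\in\Z}|\Delta u(n)|^2n^{2k}\geq k(k-1)\Big(k-\frac32\Big)^2\sum_{n\neq0}|u(n)|^2n^{2k-4},
\end{equation}
and there are iterated versions of each order $\ell\leq k$. Gupta also proved unweighted inequalities of higher order, and these have since been perfected. The sharp constant was found by Gerhat, Krej\v{c}i\v{r}\'{\i}k and \v{S}tampach \cite{GKS} for $\ell=p=2$, by Huang and Ye \cite{HY} for $p=2$, and by \v{S}tampach and Waclawek \cite{SW2} for all $p>1$. Critical weights were constructed in \cite{SW1,SW3}, and for fractional orders in \cite{SW4}. With weights, Das \cite{D} recently obtained the constant of \eqref{cont} in the range $0\leq\alpha<p-1$. To our knowledge, the sharp constants in \eqref{gupta2} and its iterates have remained unknown, and critical weights of higher order have been found only for $\alpha=0$.

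We show that the sharp constant in \eqref{gupta2} is $(k-\frac12)^2(k-\frac32)^2$, and we give the corresponding inequality in every order, with remainder terms. We then prove a discrete form of \eqref{cont} for all $p$, $\ell$ and $\alpha$, and improve it to an inequality with a critical weight whenever its constant is positive.

The tools are classical: the ground state representation, as used in \cite{KPP2,HY}, and the Schur test combined with midpoint estimates for sums, as used for Hilbert-type inequalities. The main point is to move alternately between the integers and the half-integers. Repeated sums of powers are then bounded by the corresponding repeated integrals, with a single exception (Lemma \ref{powers}).

The results are stated in Section \ref{sec2}, and Section \ref{sec3} contains the lemmas. The first order inequality is proved in Section \ref{sec4}, which can be read independently of Section \ref{sec3}. The higher order inequalities are proved in Section \ref{sec5}. One elementary estimate is left to Appendix \ref{app}.

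\section{Main Results}\label{sec2}

\subsection{Hardy inequalities}

For $k\in\N_0:=\N\cup\{0\}$ and $n\in\N$ put
\begin{equation}\label{W}
W_k(n):=\sum_{\pm}\bigg[\Big(n\pm\frac12\Big)^{2k}-\Big(n^2+\frac14\Big)^k\sqrt{1\pm\frac1n}\,\Big(1+\frac{4}{(2n\pm1)^4}\Big)^{-k/2}\bigg],
\end{equation}
where the sum is over the two choices of sign. We define $\gamma_i^k$ by \eqref{gamma} for all $i\geq1$, so that $\gamma_i^k=0$ for $i>k+1$.

\begin{thm}[Critical weighted Hardy inequalities]\label{thmA}
Let $k\in\N_0$. For all $u\in C_c(\Z)$ with $u(0)=0$,
\begin{equation}\label{A}
\sum_{n\in\Z}|Du(n)|^2\Big(n-\frac12\Big)^{2k}\geq\sum_{n\neq0}W_k(|n|)\,|u(n)|^2,
\end{equation}
and the weight is critical. Moreover, for all $n\in\N$,
\begin{equation}\label{series}
W_k(n)\geq\sum_{i=1}^\infty c_i^k\,n^{2k-2i},\qquad c_i^k:=\gamma_i^k+\sum_{j=2}^i4^{j-i}\binom{k}{i-j}a_j .
\end{equation}
In particular, $c_1^k=(k-1/2)^2$ and $c_i^k>\gamma_i^k$ for every $i\geq2$.
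\end{thm}

The weight $W_0$ is \eqref{kpp}. For $k=1$, the weight $\frac14+\frac1{16n^2}$ of \eqref{gupta1} is replaced in \eqref{series} by $\frac14+\frac9{64n^2}+\frac{31}{512n^4}+\cdots$.

\subsection{Higher Order Hardy inequalities}

Let $\Lambda_i:=\Z+i/2$ and $\Lambda_i^+:=\Lambda_i\cap(0,\infty)$. The \emph{central difference}
\[
\delta v(x):=v(x+\tfrac12)-v(x-\tfrac12)
\]
maps functions on $\Lambda_i$ to functions on $\Lambda_{i+1}$. For a function $u$ on $\Z$,
\[
\delta^{2m}u(n)=(-1)^m\Delta^mu(n),\qquad \delta^{2m+1}u(n-\tfrac12)=(-1)^mD\Delta^mu(n).
\]
So the left-hand side in the next theorem is exactly that of \cite[Theorem 2.6]{G}.

\begin{thm}[Improved higher order Hardy inequalities]\label{thmB}
Let $\ell\in\N$, let $k\geq\ell-1$ be an integer, and let $u\in C_c(\Z)$ with $u(0)=0$. Then
\begin{equation}\label{B1}
\sum_{y\in\Lambda_\ell}|\delta^\ell u(y)|^2y^{2k}\geq\prod_{j=1}^{\ell-1}\Big(k+\frac12-j\Big)^2\sum_{n\neq0}W_{k-\ell+1}(|n|)\,|u(n)|^2 .
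\end{equation}
Consequently,
\begin{equation}\label{B2}
\sum_{y\in\Lambda_\ell}|\delta^\ell u(y)|^2y^{2k}\geq\prod_{j=1}^{\ell}\Big(k+\frac12-j\Big)^2\sum_{n\neq0}|u(n)|^2n^{2k-2\ell},
\end{equation}
and the constant in \eqref{B2} is sharp.
\end{thm}

Thus each factor $t(t-1)(t-\frac32)^2$ in Gupta's constants can be raised to $(t-\frac12)^2(t-\frac32)^2$. In addition, \eqref{series} supplies infinitely many positive remainder terms.

We turn to general $p>1$ and $\alpha\in\R$. Put
\[
\sigma:=\frac{\alpha+1}{p},\qquad B:=\prod_{j=1}^\ell|\sigma-j|,\qquad J:=\#\{j\in\{1,\dots,\ell\}:j>\sigma\}.
\]
We call the parameters \emph{exceptional} if $p>3$, $\ell$ is odd and $-1<\sigma<0$. This never happens if $p\leq3$ or $\alpha\geq-1$. Set $N:=J+1$ in the exceptional case and $N:=J$ otherwise. We impose $N$ zero conditions, and write
\[
X_N:=\{u\in C_c(\Z):u(n)=0\text{ for }-N/2<n\leq N/2\},\qquad
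E(u):=\sum_{y\in\Lambda_\ell^+}|\delta^\ell u(y)|^py^\alpha .
\]
To define the weight, we use the summation operators
\[
Sf(x):=\sum_{y\in\Lambda_i^+,\ y<x}f(y),\qquad Tf(x):=\sum_{y\in\Lambda_i^+,\ y>x}f(y)\qquad(x\in\Lambda_{i+1}^+),
\]
where $f$ is a function on $\Lambda_i^+$. In the exceptional case, let $P$ be the operator which replaces $f(1/2)$ by $0$. Otherwise let $P$ be the identity. The operator
\[
K:=S^JT^{\ell-J}P
\]
takes functions on $\Lambda_\ell^+$ to functions on $\N$. It has a kernel $K(n,y)\geq0$, and its transpose is $K^*=PS^{\ell-J}T^J$. Define
\begin{equation}\label{rho}
\mu(n):=n^{\sigma-\ell-1},\qquad h(y):=\big(y^{-\alpha}K^*\mu(y)\big)^{\frac1{p-1}},\qquad g:=Kh,\qquad \rho(n):=\frac{\mu(n)}{g(n)^{p-1}} .
\end{equation}
Lemma \ref{kernel} shows that the sums converge and that $g(n)>0$ for $n>N/2$.

\begin{thm}[Critical higher order Hardy inequalities]\label{thmC}
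Let $p>1$, $\ell\in\N$ and $\alpha\in\R$, with $\sigma\notin\{1,\dots,\ell\}$. Then
\begin{equation}\label{C1}
E(u)\geq\sum_{n>N/2}\rho(n)|u(n)|^p\qquad\text{for all }u\in X_N .
\end{equation}
The weight $\rho$ is critical, and
\begin{equation}\label{C2}
\rho(n)>B^p\,n^{\alpha-\ell p}\qquad\text{for all }n>N/2 .
\end{equation}
\end{thm}

\begin{cor}[Sharp power weight inequalities on integers]\label{corD}
Let $p>1$, $\ell\in\N$, $\alpha\in\R$ and $u\in C_c(\Z)$. If $N\geq1$, assume that $u(n)=0$ for $|n|\leq N/2$. Then
\begin{equation}\label{D}
\sum_{y\in\Lambda_\ell\setminus\{0\}}|\delta^\ell u(y)|^p|y|^\alpha\geq\prod_{j=1}^{\ell}\Big|\frac{\alpha+1}{p}-j\Big|^p\sum_{n\neq0}|u(n)|^p|n|^{\alpha-\ell p}.
\end{equation}
The constant is sharp, even among functions supported in $[M,\infty)$, for any fixed $M$.
\end{cor}

\begin{rem}\label{zeros}
No zero condition is needed when $\alpha>\ell p-1$. Outside the exceptional case, the number of zero conditions in Theorem \ref{thmC} is the least possible. Indeed, we show in Section \ref{sec5} that if $u$ is required to vanish at fewer than $J$ points, then neither $E(u)$ nor the left-hand side of \eqref{D} dominates any strictly positive weight. In particular, the range $k\geq\ell-1$ in Theorem \ref{thmB} cannot be extended to $0\leq k\leq\ell-2$.

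The extra condition in the exceptional case cannot always be dropped. Take $\ell=1$, $p=12$, $\alpha=-7$, and let $u$ be the indicator of $\{1\}$. Then $E(u)=2^7+(2/3)^7<(3/2)^{12}=B^p$. We do not claim that $p=3$ is the exact threshold.
\end{rem}

\begin{rem}
If $0\leq\alpha<p-1$, then $N=\ell$. Given $v$ vanishing for $n<\ell$, apply \eqref{C1} and \eqref{C2} to $u(n)=v(n+\lceil\ell/2\rceil-1)$. This recovers the Birman inequalities of \cite{HY,SW2,D}. For $\alpha=0$ we claim no improvement on the weights of \cite{SW1,SW3}, which are already critical.
\end{rem}

\begin{rem}
Criticality in Theorem \ref{thmC} refers to the one-sided sum $E$. For $\ell\leq2$ this sum involves only the values $u(n)$ with $n\geq0$. Testing with even functions then shows that $\rho(|n|)$ is also critical for the left-hand side of \eqref{D}. For $\ell\geq3$ we make no claim of criticality on the whole of $\Z$.
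\end{rem}

\section{Some Auxiliary Results}\label{sec3}

Write $e_a(x):=x^a$, regarded as a function on $\N=\Lambda_0^+$ or on $\Lambda_1^+$ according to the context. Let $\tilde e_a$ equal $e_a$ for $x\geq1$ and $0$ at $x=1/2$. Inequalities between functions are pointwise.

\begin{lem}\label{powers}
\textup{(a)} If $a<-1$, then $Te_a<e_{a+1}/|a+1|$.

\textup{(b)} If $a>-1$ and $j\in\N$, then
\begin{equation}\label{Sj}
S^j\tilde e_a\leq\frac{e_{a+j}}{(a+1)\cdots(a+j)} .
\end{equation}
The same bound holds for $S^je_a$, unless $0<a<1$ and $e_a$ is taken on $\Lambda_1^+$.
\end{lem}

\begin{proof}
For $a\notin(0,1)$ the function $t^a$ is convex on $(0,\infty)$. Hence $y^a\leq\int_{y-1/2}^{y+1/2}t^a\,dt$ for $y\geq1/2$, strictly if $a<0$. Summation gives (a). It also gives $Se_a\leq e_{a+1}/(a+1)$ when $a>-1$ and $a\notin(0,1)$.

Let $0<a<1$. By concavity, $\frac12\big((y-1)^a+y^a\big)\leq\int_{y-1}^yt^a\,dt$ for $y\geq1$. Sum this over the lattice points $1\leq y\leq x-\frac12$, and use that $t^a$ is increasing:
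\[
S\tilde e_a(x)\leq\int_0^{x-1/2}t^a\,dt+\frac12\Big(x-\frac12\Big)^a\leq\int_0^xt^a\,dt .
\]
Since $\tilde e_a=e_a$ on $\N$, both assertions of (b) hold for $j=1$.

Finally, $Sf(1/2)$ is an empty sum. So a bound $Sf\leq e_{a+1}/(a+1)$ always implies $Sf\leq\tilde e_{a+1}/(a+1)$. Both assertions now follow by induction on $j$.
\end{proof}

The next lemma deals with the case left out above. It says that the loss in $S$ is compensated by a gain in $T$. The proof is in Appendix \ref{app}.

\begin{lem}\label{theta}
Let $1<r<2$, and let $\theta(y):=1-\frac1{64y^2}$ for $y\in\Lambda_1^+$. Then
\[
S(\theta e_{r-1})\leq\frac{e_r}{r}\quad\text{on }\N,\qquad\qquad Te_{-r-1}<\frac{\theta^2e_{-r}}{r}\quad\text{on }\Lambda_1^+ .
\]
\end{lem}

We use the Schur test in the following form.

\begin{lem}\label{schur}
Let $L$ be an operator with kernel $L(x,y)\geq0$, and let $\nu,\phi\geq0$. Suppose that $L\phi$ is finite, and that $\phi(y)>0$ whenever $L(\cdot,y)\not\equiv0$. Then, for finitely supported $f$,
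\[
\sum_{x:\,L\phi(x)>0}\frac{\nu(x)}{(L\phi(x))^{p-1}}|Lf(x)|^p\leq\sum_{y:\,\phi(y)>0}\frac{L^*\nu(y)}{\phi(y)^{p-1}}|f(y)|^p .
\]
\end{lem}

\begin{proof}
H\"older's inequality gives
\[
|Lf(x)|^p\leq(L\phi(x))^{p-1}\sum_{y:\,\phi(y)>0}L(x,y)\phi(y)^{1-p}|f(y)|^p .
\]
Multiply by $\nu(x)(L\phi(x))^{1-p}$ and sum over $x$.
\end{proof}

In the rest of this section we use the notation of Theorem \ref{thmC} and assume $\sigma\notin\{1,\dots,\ell\}$. Thus $j<\sigma$ for $1\leq j\leq\ell-J$, and $j>\sigma$ for $\ell-J<j\leq\ell$. Let $I$ be the component of $\R\setminus\{1,\dots,\ell\}$ that contains $\sigma$.

\begin{lem}\label{kernel}
\textup{(a)} The row $K(n,\cdot)$ is non-zero if and only if $n>N/2$.

\textup{(b)} For every $\tau\in I$ there is a constant $C_\tau$ such that $Ke_{-\tau}\leq C_\tau e_{\ell-\tau}$.

\textup{(c)} We have $h\leq B^{-1/(p-1)}e_{-\sigma}$, and $h(y)>0$ whenever $K(\cdot,y)\not\equiv0$. Moreover,
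\begin{equation}\label{gbound}
0<g(n)<B^{-p/(p-1)}\,n^{\ell-\sigma}\qquad(n>N/2).
\end{equation}
\end{lem}

\begin{proof}
(a) All rows of $T^{\ell-J}$ are non-zero. If $f\geq0$ is positive exactly at the lattice points $y\geq y_0$, then $S^Jf$ is positive exactly at the lattice points $x\geq y_0+J/2$. Apply this with $y_0=\min\Lambda_J^+$, or with $y_0=3/2$ in the exceptional case.

(b) Put $B_\tau:=\prod_{j=1}^\ell|\tau-j|$. Call $\tau$ \emph{bad} if $\ell$ is odd and $-1<\tau<0$. By Lemma \ref{powers}(a),
\[
T^{\ell-J}e_{-\tau}\leq e_a\prod_{j=1}^{\ell-J}(\tau-j)^{-1}\quad\text{on }\Lambda_J^+,\qquad a:=\ell-J-\tau .
\]
If $J=0$, no factor $S$ follows. If $1\leq J<\ell$, then $-1<a<0$. If $J=\ell$, then $a=-\tau>-1$, and the case excluded in Lemma \ref{powers}(b) occurs exactly when $\tau$ is bad. For exceptional parameters we have $J=\ell$ and $Pe_a=\tilde e_a$, so \eqref{Sj} applies. Therefore
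\begin{equation}\label{K1}
Ke_{-\tau}\leq e_{\ell-\tau}/B_\tau\qquad\text{if $\tau$ is not bad, or if the parameters are exceptional.}
\end{equation}
If $\tau$ is bad, then $J=\ell$. We use Lemma \ref{theta} with $r=1-\tau$ for the first summation, and Lemma \ref{powers}(b) for the others. This gives
\begin{equation}\label{K2}
K(\theta e_{-\tau})\leq e_{\ell-\tau}/B_\tau\qquad\text{if $\tau$ is bad.}
\end{equation}
Since $\theta\geq15/16$, part (b) follows.

(c) By Lemma \ref{powers}(a),
\[
T^J\mu\leq e_b\prod_{j=\ell-J+1}^{\ell}(j-\sigma)^{-1}\quad\text{on }\Lambda_J^+,\qquad b:=\sigma-\ell+J-1 .
\]
Suppose $J<\ell$. Then $b>-1$. Furthermore, either $J\geq1$ and $b<0$, or $J=0$ and the lattice is $\N$. So Lemma \ref{powers}(b) applies to $S^{\ell-J}e_b$. For every $J$ we thus have $K^*\mu\leq e_{\sigma-1}/B$. As $\sigma-1-\alpha=-\sigma(p-1)$, this is the stated bound on $h$. Since $\mu>0$, we have $h(y)>0$ whenever $K(\cdot,y)\not\equiv0$. By (a), it follows that $g(n)>0$ for $n>N/2$.

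If \eqref{K1} applies to $\tau=\sigma$, it gives $g\leq B^{-p/(p-1)}e_{\ell-\sigma}$. Otherwise $\sigma$ is bad and $p\leq3$. Then $K^*=T^\ell$, and for the last factor $T$ we use Lemma \ref{theta} with $r=1-\sigma$. This yields $K^*\mu<\theta^2e_{\sigma-1}/B$. Since $2/(p-1)\geq1$, we obtain $h<B^{-1/(p-1)}\theta e_{-\sigma}$, and \eqref{K2} gives the same bound on $g$.

It remains to check strictness. If $J=\ell$, the bound used for $h$ is strict at every point. If $J<\ell$, the bound on $T^{\ell-J}e_{-\sigma}$ is strict at every point. In both cases the remaining summations are finite, and they are non-empty for $n>N/2$. This proves \eqref{gbound}.
\end{proof}

For a smooth function $\Phi$ on $\R$ we have
\begin{equation}\label{spline}
\delta^\ell\Phi(y)=\int_{[-1/2,1/2]^\ell}\Phi^{(\ell)}(y+t_1+\dots+t_\ell)\,dt .
\end{equation}
Fix $\chi\in C_0^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$, and put $\chi_R(x):=\chi(x/R)$. Let $J\geq1$, and let $Q$ be a polynomial of degree less than $J$. Then $(Q\chi_R)^{(\ell)}$ is supported in $R\leq|x|\leq2R$ and is $O(R^{J-1-\ell})$. Since $\sigma<\ell-J+1$, formula \eqref{spline} gives
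\begin{equation}\label{cutoff}
\sum_{y\in\Lambda_\ell\setminus\{0\}}|\delta^\ell(Q\chi_R)(y)|^p|y|^\alpha=O\big(R^{p(\sigma-\ell+J-1)}\big)\longrightarrow0\qquad(R\to\infty).
\end{equation}

\begin{lem}\label{inverse}
\textup{(a)} If $u\in X_N$, then $u=(-1)^{\ell-J}K\delta^\ell u$ on $\N$.

\textup{(b)} Let $f$ be a finitely supported function on $\Lambda_\ell^+$ with $Pf=f$. Then there are $u_R\in X_N$ such that, as $R\to\infty$, $u_R\to Kf$ pointwise on $\N$ and $E(u_R)\to\sum_y|f(y)|^py^\alpha$.
\end{lem}

\begin{proof}
Let $x_i:=0$ for even $i$ and $x_i:=1/2$ for odd $i$. The number $\delta^iu(x_i)$ is a linear combination of the values $u(n)$ with $-(i+1)/2<n\leq(i+1)/2$. Exactly one of these points lies outside $(-i/2,i/2]$, and its coefficient is $\pm1$. By induction, for any function $u$ on $\Z$,
\begin{equation}\label{triangular}
u(n)=0\ \text{ for }-N/2<n\leq N/2\quad\Longleftrightarrow\quad\delta^iu(x_i)=0\ \text{ for }0\leq i<N .
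\end{equation}
For a function $v$ on $\Lambda_i$, telescoping gives $S\delta v=v-v(x_i)$ on $\Lambda_i^+$. If $v$ vanishes near $+\infty$, it also gives $T\delta v=-v$ there.

(a) By these identities, $u=S^J\delta^Ju=S^J(-T)^{\ell-J}\delta^\ell u$ on $\N$. In the exceptional case $N=\ell+1$, so $\delta^\ell u(1/2)=0$ by \eqref{triangular}. Hence $P\delta^\ell u=\delta^\ell u$ in every case.

(b) Extend $f$ by zero to $\Lambda_\ell$, and put $v_\ell:=(-1)^{\ell-J}f$. For $i=\ell-1,\dots,0$, let $v_i$ be the solution on $\Lambda_i$ of $\delta v_i=v_{i+1}$ which vanishes near $+\infty$ if $i\geq J$, and at $x_i$ if $i<J$. Then $u:=v_0$ satisfies the conditions in \eqref{triangular}, and $u=Kf$ on $\N$ as in (a).

For large $n$, $u$ agrees with a polynomial $Q$ of degree less than $J$, where $Q=0$ if $J=0$. Put $u_R:=u\chi_R\in X_N$. For large $R$ we have $E(u_R)=\sum_y|f(y)|^py^\alpha+E(Q\chi_R)$, and \eqref{cutoff} completes the proof.
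\end{proof}

\section{Proof of Hardy inequalities}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thmA}]
The substitution $u(n)\mapsto u(-n)$ exchanges the parts $n\geq1$ and $n\leq0$ of the left-hand side of \eqref{A}. So it suffices to treat $n\geq1$. Put
\[
q(n):=n^2+\tfrac14,\qquad G(n):=\sqrt n\;q(n)^{-k/2}\qquad(n\in\N_0).
\]
This modification of the ground state $\sqrt n$ of \cite{KPP1} is suggested by the identity
\begin{equation}\label{qq}
q(n)\,q(n\pm1)=\big(n\pm\tfrac12\big)^4+\tfrac14 .
\end{equation}
For $n\in\N$, it gives
\[
\Big(n\pm\frac12\Big)^{2k}\frac{G(n\pm1)}{G(n)}=q(n)^k\sqrt{1\pm\frac1n}\,\Big(1+\frac4{(2n\pm1)^4}\Big)^{-k/2},
\]
and therefore
\begin{equation}\label{WG}
W_k(n)=\sum_\pm\Big(n\pm\frac12\Big)^{2k}\,\frac{G(n)-G(n\pm1)}{G(n)} .
\end{equation}
Write $u=Gv$ on $\N_0$, with $v(0):=0$. Expanding the squares, we find for $n\geq1$ that
\[
|Du(n)|^2=G(n)G(n-1)|Dv(n)|^2+DG(n)\,D(G|v|^2)(n).
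\]
Multiply by $(n-\frac12)^{2k}$, sum by parts and use \eqref{WG}. The result is the ground state representation
\begin{equation}\label{gsr}
\sum_{n\geq1}\Big(n-\frac12\Big)^{2k}|Du(n)|^2-\sum_{n\geq1}W_k(n)|u(n)|^2=\sum_{n\geq2}\Big(n-\frac12\Big)^{2k}G(n)G(n-1)|Dv(n)|^2 .
\end{equation}
This proves \eqref{A}.

Next we prove criticality. By \eqref{qq}, $(n-\frac12)^{2k}G(n)G(n-1)\leq n$. For an integer $R\geq2$, let
\[
u_R(n):=G(n)\max\Big\{1-\frac{\log n}{\log R},\,0\Big\}\quad(n\geq1),\qquad u_R(n):=0\quad(n\leq0).
\]
For $u=u_R$, the right-hand side of \eqref{gsr} is at most $(\log R)^{-2}\sum_{n=2}^Rn(n-1)^{-2}$, which tends to $0$. On the other hand, $u_R(m)\to G(m)>0$ for each $m\in\N$. So the weight cannot be increased at $m$, nor, by reflection, at $-m$.

Finally, the last factor in \eqref{W} is at most $1$. Hence, by \eqref{kpp},
\[
W_k(n)\geq\bigg[\Big(n+\frac12\Big)^{2k}+\Big(n-\frac12\Big)^{2k}-2q(n)^k+\frac{q(n)^k}{4n^2}\bigg]+q(n)^k\sum_{j=2}^\infty\frac{a_j}{n^{2j}} .
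\]
Insert $q(n)^k=\sum_i4^{-i}\binom kin^{2k-2i}$. By the binomial theorem, the bracket equals $\sum_{i\geq1}\gamma_i^kn^{2k-2i}$. The last term equals $\sum_{i\geq2}(c_i^k-\gamma_i^k)n^{2k-2i}$. This proves \eqref{series}. For $i\geq2$ we have $c_i^k-\gamma_i^k\geq a_i>0$.
\end{proof}

\section{Proof of Higher Order Hardy inequalities}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thmB}]
For $\ell=1$, inequality \eqref{B1} is \eqref{A}. Let $\ell\geq2$, and put
\[
\sigma:=k+\tfrac12,\qquad r:=\sigma-\ell+1\geq\tfrac12,\qquad A:=\prod_{j=1}^{\ell-1}(\sigma-j).
\]
The operator $L:=T^{\ell-1}$ takes functions on $\Lambda_\ell^+$ to functions on $\Lambda_1^+$. By telescoping, $\delta u=(-1)^{\ell-1}L\delta^\ell u$ on $\Lambda_1^+$. Let $\vartheta:=\theta$ if $r=3/2$, and $\vartheta:=1$ otherwise. Lemmas \ref{powers} and \ref{theta} give
\[
Le_{-\sigma}\leq\frac{\vartheta e_{-r}}{A},\qquad L^*(\vartheta e_{r-1})=S^{\ell-1}(\vartheta e_{r-1})\leq\frac{e_{\sigma-1}}{A}.
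\]
Here Lemma \ref{theta} is needed only when $r=3/2$, for the last application of $T$ and the first application of $S$. Lemma \ref{schur} with $p=2$, $\phi=e_{-\sigma}$ and $\nu=\vartheta e_{r-1}$ now yields
\[
A\sum_{x\in\Lambda_1^+}|\delta u(x)|^2x^{2(k-\ell+1)}\leq\frac1A\sum_{y\in\Lambda_\ell^+}|\delta^\ell u(y)|^2y^{2k}.
\]
Add the same inequality for $u(-\,\cdot)$, and apply Theorem \ref{thmA} with $k-\ell+1$ in place of $k$. This proves \eqref{B1}.

Keeping only the first term of \eqref{series} gives \eqref{B2}. Its sharpness is the case $p=2$, $\alpha=2k$ of the sharpness in Corollary \ref{corD}, proved below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By \eqref{rho},
\begin{equation}\label{EL}
K^*\mu(y)=y^\alpha h(y)^{p-1}.
\end{equation}
Apply Lemma \ref{schur} with $L=K$, $\phi=h$, $\nu=\mu$ and $f=\delta^\ell u$. In view of Lemmas \ref{kernel} and \ref{inverse}(a), this gives \eqref{C1}. By \eqref{gbound},
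\[
\rho(n)>B^p\,n^{\sigma-\ell-1+(p-1)(\sigma-\ell)}=B^p\,n^{\alpha-\ell p},
\]
which is \eqref{C2}.

It remains to prove criticality. Suppose that \eqref{C1} still holds after $\rho(m)$ is increased by $c\geq0$, for some $m>N/2$. We must show that $c=0$. By Lemma \ref{inverse}(b) and Fatou's lemma,
\begin{equation}\label{improved}
c\,(Kf(m))^p+\sum_{n>N/2}\rho(n)(Kf(n))^p\leq\sum_{y\in\Lambda_\ell^+}f(y)^py^\alpha
\end{equation}
for all finitely supported $f\geq0$ with $Pf=f$. By monotone convergence, the assumption of finite support can be dropped.

For $\varepsilon>0$, take $f=f_\varepsilon:=h\,e_{-\varepsilon}$. By \eqref{EL} and Lemma \ref{kernel}(a),
\begin{equation}\label{energy}
\sum_yf_\varepsilon(y)^py^\alpha=\sum_{n>N/2}\mu(n)\sum_yK(n,y)h(y)\,y^{-p\varepsilon}.
\end{equation}
This sum is finite, because $h(y)^py^\alpha=O(1/y)$ by Lemma \ref{kernel}(c). Next we use the tangent line bound $z^p\geq z_0^p+pz_0^{p-1}(z-z_0)$ with $z=Kf_\varepsilon(n)/g(n)$ and $z_0=n^{-\varepsilon}$. Since $\rho g^p=\mu g$ and $g=Kh$, it gives
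\begin{equation}\label{tangent}
\rho(n)(Kf_\varepsilon(n))^p\geq\mu(n)\sum_yK(n,y)h(y)\Big[n^{-p\varepsilon}+p\,n^{-(p-1)\varepsilon}\big(y^{-\varepsilon}-n^{-\varepsilon}\big)\Big].
\end{equation}
Let $\Psi(t):=e^{pt}-1-p(e^t-1)$. Combining \eqref{improved}--\eqref{tangent}, we obtain
\begin{equation}\label{gap}
c\,(Kf_\varepsilon(m))^p\leq\sum_{n>N/2}\mu(n)\,n^{-p\varepsilon}\sum_yK(n,y)h(y)\,\Psi\Big(\varepsilon\log\frac ny\Big).
\end{equation}

Fix $\eta>0$ with $\sigma\pm\eta\in I$, and let $p\varepsilon\leq\eta/2$. Below, $C$ denotes constants independent of $\varepsilon$, $n$ and $y$. Since $\Psi(0)=\Psi'(0)=0$, we have $0\leq\Psi(t)\leq p^2t^2e^{p|t|}$. Hence
\[
\Psi\Big(\varepsilon\log\frac ny\Big)\leq C\varepsilon^2\Big[\Big(\frac ny\Big)^\eta+\Big(\frac yn\Big)^\eta\Big].
\]
By parts (b) and (c) of Lemma \ref{kernel}, the inner sum in \eqref{gap} is at most
\[
C\varepsilon^2\big[n^\eta Ke_{-\sigma-\eta}(n)+n^{-\eta}Ke_{-\sigma+\eta}(n)\big]\leq C\varepsilon^2n^{\ell-\sigma}.
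\]
Therefore
\[
c\,(Kf_\varepsilon(m))^p\leq C\varepsilon^2\sum_{n=1}^\infty n^{-1-p\varepsilon}\leq C\varepsilon .
\]
By Fatou's lemma, $\liminf_{\varepsilon\to0}Kf_\varepsilon(m)\geq g(m)>0$. Hence $c=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
If $\sigma\in\{1,\dots,\ell\}$, the constant in \eqref{D} is zero. Otherwise both $u$ and $u(-\,\cdot)$ belong to $X_N$, and \eqref{D} follows by adding the two inequalities given by Theorem \ref{thmC}.

For sharpness we pass to the continuum, as in \cite{HY}. Suppose that \eqref{D} holds with a constant $\lambda$ for all $u\in C_c(\Z)$ supported in $[M,\infty)$. Let $\varphi\in C_0^\infty(0,\infty)$ and $u(n):=\varphi(n/R)$, with $R$ large. By \eqref{spline}, $\delta^\ell u(y)=R^{-\ell}\varphi^{(\ell)}(y/R)+O(R^{-\ell-1})$ uniformly in $y$. Divide the inequality by $R^{\alpha+1-\ell p}$ and let $R\to\infty$. The Riemann sums converge, and we get
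\[
\int_0^\infty|\varphi^{(\ell)}|^px^\alpha\,dx\geq\lambda\int_0^\infty|\varphi|^px^{\alpha-\ell p}\,dx .
\]
Now take $\varphi(x):=x^{\ell-\sigma}\psi(\varepsilon\log x)$ with $0\neq\psi\in C_0^\infty(\R)$. In the variable $t=\varepsilon\log x$, the last inequality reads
\[
\int_\R\Big|\prod_{j=1}^\ell\Big(\varepsilon\frac d{dt}+j-\sigma\Big)\psi\Big|^p\,dt\geq\lambda\int_\R|\psi|^p\,dt .
\]
Letting $\varepsilon\to0$ gives $\lambda\leq B^p$.
\end{proof}

\begin{proof}[Proof of the minimality in Remark \ref{zeros}]
Let $Z\subset\Z$ have fewer than $J$ elements, and put $Q(x):=\prod_{z\in Z}(x-z)$. The functions $Q\chi_R$ vanish on $Z$ and converge pointwise to $Q$, which is non-zero outside $Z$. By \eqref{cutoff}, both $E(Q\chi_R)$ and the left-hand side of \eqref{D} tend to zero. So no inequality with a strictly positive weight can hold for these functions.
\end{proof}

\appendix
\section{Appendix}\label{app}

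\begin{proof}[Proof of Lemma \ref{theta}]
The inequality $e^t\geq et$ with $t=r\log2$ gives
\begin{equation}\label{num}
\frac{2^{r-1}}{r}\geq\frac{e\log2}{2}=0.942\ldots>\frac{15}{16}.
\end{equation}
Since $0<r-1<1$, the binomial series of $(1+t)^{r-1}$ converges absolutely on $[-1,1]$. Integrating it, we find for $y\geq1/2$ that
\[
y^{1-r}\int_{y-1/2}^{y+1/2}t^{r-1}\,dt=1-\sum_{i=1}^\infty\frac{b_i}{(2y)^{2i}},\qquad b_i:=-\frac1{2i+1}\binom{r-1}{2i}>0 .
\]
At $y=1/2$ the left-hand side equals $2^{r-1}/r$, so $\sum_ib_i<1/16$ by \eqref{num}. As $(2y)^{-2i}\leq(2y)^{-2}$, it follows that
\[
\theta(y)\,y^{r-1}\leq\int_{y-1/2}^{y+1/2}t^{r-1}\,dt .
\]
Summing over $y=\frac12,\dots,n-\frac12$ proves the first inequality.

For the second, we must show that $r\,y^r\sum_{n>y}n^{-r-1}<\theta(y)^2$ for $y\in\Lambda_1^+$. At $y=1/2$, \eqref{num} gives
\[
r2^{-r}\sum_{n\geq1}n^{-r-1}<\frac8{15}\cdot\frac{\pi^2}6<0.878<\frac{225}{256}=\theta(\tfrac12)^2 .
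\]
Let $y\geq3/2$. The even order coefficients in the binomial series of $(1+t)^{-r-1}$ are positive, so
\[
\int_{n-1/2}^{n+1/2}t^{-r-1}\,dt\geq n^{-r-1}+\frac{(r+1)(r+2)}{24}\,n^{-r-3}.
\]
Sum over $n>y$, and use $\sum_{n>y}n^{-r-3}\geq(y+\frac12)^{-r-2}/(r+2)$ together with $y/(y+\frac12)\geq3/4$. This gives
\[
r\,y^r\sum_{n>y}n^{-r-1}\leq1-\frac{r(r+1)}{24}\Big(\frac34\Big)^{r+2}\frac1{y^2}.
\]
The function $r(r+1)(3/4)^{r+2}$ is increasing on $[1,2]$, since its logarithmic derivative is at least $\frac56-\log\frac43>0$. Hence the right-hand side is at most
\[
1-\frac9{256y^2}<1-\frac1{32y^2}<\theta(y)^2 .\qedhere
\]
\end{proof}

\end{document}
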